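\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Ms}{\mathbb{M}^{n\times n}_{sym}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rig}{\mathcal{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\ra}{\mathfrak{a}}
\newcommand{\de}{\,\mathrm{d}}
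\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Finite-difference approximation beyond the Cauchy relations]{On De Giorgi's nonlocal approximation of free-discontinuity problems:\\ Beyond the Cauchy relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Cauchy relations are not an obstruction to De Giorgi's finite-difference approximation of brittle fracture. In every dimension, the Griffith functional with an arbitrary elasticity tensor is the $\Gamma$-limit of translation invariant double integrals which involve only the longitudinal difference of the displacement between two points. The interaction profile is De Giorgi's, up to a uniformly vanishing perturbation of optimal size. It is radial when the tensor is isotropic, so that central, homogeneous, isotropic pair interactions produce every admissible Poisson ratio. We also determine the $\Gamma$-closure of two-point energies with vanishing range: it consists of all lower semicontinuous functionals having the obvious invariances. Both results rest on the use of fine oscillations of the displacement as internal variables.
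\end{abstract}

\maketitle

\section{Introduction}

A conjecture of E. De Giorgi, proved by M. Gobbino in \cite{Gob}, asserts that the Mumford--Shah functional is the $\Gamma$-limit of double integrals in which the gradient is replaced by a finite difference. The result has since been extended to wide classes of free-discontinuity problems, see \cite{GM,BDSTV}. In linearized elasticity the relevant difference is the longitudinal one,
\[
t_u(x,y):=(u(y)-u(x))\cdot\frac{y-x}{|y-x|},
\]
and De Giorgi's scheme, for a \emph{profile} $\psi\colon\R^n\times\R\to\R$, takes the form
\begin{equation}\label{e:scheme}
\F^{\psi}_\eps(u,\Om):=\frac{1}{\eps^{n+1}}\int_{\Om\times\Om}\psi\Big(\frac{y-x}{\eps},\frac{t_u(x,y)}{\sqrt\eps}\Big)\de x\de y,\qquad u\in L^0(\Om;\R^n).
\end{equation}
These are also the energies of bond-based peridynamics \cite{Sil,Lip}. S. Almi, E. Davoli, A. Kubin, and E. Tasso \cite{ADKT} studied the profile $e^{-|z|^2}\arctan(|z|^2t^2)$. For a localized version of \eqref{e:scheme} they proved compactness and $\Gamma$-convergence to the Griffith functional
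\begin{equation}\label{e:cauchy}
\int_\Om\varphi(e(u))\de x+\beta_0\Hn(J_u),\qquad u\in{\rm GSBD}(\Om),
\end{equation}
where $\beta_0:=\frac12\pi^{\frac{n+1}2}$ and
\[
\varphi(A):=\int_{\R^n}(Az\cdot z)^2e^{-|z|^2}\de z=\frac{\pi^{\frac n2}}{2}\Big(|A|^2+\frac12(\tr A)^2\Big).
\]

The two Lam\'e constants in \eqref{e:cauchy} are equal, and the Gaussian weight is not the reason. At an affine displacement $Ax$, every translation invariant two-point energy has a density of the form $\int g(z,Az\cdot z)\de z$, whose Hessian is symmetric in all four indices. These are the \emph{Cauchy relations}. In dimension three they leave $15$ of the $21$ elastic constants free, and they fix the Poisson ratio of an isotropic body at $1/4$.

The known remedies are of two kinds. One may give up the two-point structure, by adding discrete divergences \cite{AFG,CSS}, by passing to state-based models \cite{SEWXA,MD}, or by averaging the energy density of a Sobolev field \cite{FSS}. Or one may give up homogeneity, and design composites with a prescribed elastic response \cite{MC,CS}. Related restrictions in finite elasticity are discussed in \cite{BCM}. In \cite{ADKT} the description of the attainable densities and the extension to arbitrary Lam\'e constants are left open, and discrete divergences are proposed as a way to reach the latter.

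In this paper we show that neither the two-point structure nor homogeneity has to be given up. Our main result is the following. A profile is called \emph{radial} if it depends on $z$ only through $|z|$.

\begin{theorem}[Compactness and $\Gamma$-convergence]\label{t:main}
Let $n\ge2$ and $\beta>0$. Let $W\colon\Ms\to[0,\infty)$ be such that, for some $C\geq 1$, the function $W-C^{-1}|\cdot|^2$ is convex and nonnegative, and $W\le C(1+|\cdot|^2)$. Let $(\Lambda_\eps)_{\eps>0}$ be positive numbers with $\Lambda_\eps\to\infty$ as $\eps\to0$. Then there exist $c_1,c_2>0$ and continuous profiles $\psi_\eps$, which coincide with
\begin{equation}\label{e:psi0}
\psi_0(z,t):=c_1e^{-|z|^2}\arctan(c_2|z|^2t^2)
\end{equation}
for $|z|\ge1$ and satisfy $\sup|\psi_\eps-\psi_0|\le\eps\Lambda_\eps$, such that the following holds for every bounded open set $\Om\subset\R^n$ with Lipschitz boundary.
\begin{itemize}
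\item[(i)] If $\sup_\eps\F^{\psi_\eps}_\eps(u_\eps,\Om)<\infty$, then along a subsequence $\eps\to0$ the set $\{|u_\eps|\to\infty\}$ has finite perimeter and $u_\eps$ converges almost everywhere outside it.
\item[(ii)] The functionals $\F^{\psi_\eps}_\eps(\cdot,\Om)$ $\Gamma$-converge in $L^0(\Om;\R^n)$ to
\[
\F(u,\Om):=\begin{cases}\displaystyle\int_\Om W(e(u))\de x+\beta\,\Hn(J_u)&\text{for }u\in{\rm GSBD}(\Om),\\[2mm] \infty&\text{otherwise}.\end{cases}
\]
\end{itemize}
If $W(R^TAR)=W(A)$ for all $R\in O(n)$ and $A\in\Ms$, the profiles $\psi_\eps$ can be taken radial.
\end{theorem}

The theorem covers $W(A)=\frac12\mathbb CA:A$ for every positive definite elasticity tensor $\mathbb C$. In particular, radial profiles give all Lam\'e constants with $\mu>0$ and $n\lambda+2\mu>0$. The size of the perturbation is optimal. Indeed, if $\Lambda_\eps$ stays bounded, the energy changes by a bounded amount. Then $W-c_1c_2\varphi$ is bounded, and a quadratic $W$ equals $c_1c_2\varphi$.

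The same method answers the general question of which functionals two-point energies can approximate. We call \emph{potential of range at most $\rho$} a bounded continuous function $f\colon\R^n\times\R\to\R$ with $f(z,t)=0$ for $|z|\ge\rho$, and we set
\[
\E_f(u,\Om):=\int_{\Om\times\Om}f\big(y-x,t_u(x,y)\big)\de x\de y.
\]
Let $\G$ be either $O(n)$ or $\{\pm I\}$. We say that $f$ is \emph{$\G$-invariant} if $f(Rz,t)=f(z,t)$ for $R\in\G$. In the first case this means that $f$ is radial. In the second it is no restriction, since $t_u(x,y)=t_u(y,x)$. A \emph{$\G$-symmetry} of $\Om$ is a map $\Phi(x)=Rx+x_0$ with $R\in\G$ and $\Phi(\Om)=\Om$. It acts on displacements by $\Phi^*u:=R^Tu\circ\Phi$.

\begin{theorem}[$\Gamma$-closure]\label{t:closure}
Let $n\geq 2$, let $\Om\subset\R^n$ be a bounded connected open set with Lipschitz boundary, and let $F\colon L^0(\Om;\R^n)\to[0,\infty]$. The following are equivalent.
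\begin{itemize}
\item[(a)] There are $\G$-invariant potentials $f_k$, with range tending to zero, such that $\E_{f_k}(\cdot,\Om)$ $\Gamma$-converges to $F$ in $L^0(\Om;\R^n)$.
\item[(b)] $F$ is lower semicontinuous, and $F(\Phi^*u+\ra)=F(u)$ for every $u$, every $\G$-symmetry $\Phi$ of $\Om$, and every infinitesimal rigid motion $\ra$.
\end{itemize}
In this case the potentials can be chosen with the following property: if $\sup_k\E_{f_k}(u_k,\Om)<\infty$, there are $\tilde u_k$ with $u_k-\tilde u_k\to0$ in measure and $F(\tilde u_k)\le\E_{f_k}(u_k,\Om)+1/k$ for large $k$.
\end{theorem}

The last assertion transfers to the approximating energies every compactness property of $F$. Theorem~\ref{t:closure} applies, for instance, to every nonnegative lower semicontinuous functional of the form
\[
\int_\Om W(e(u))\de x+\int_{J_u}g([u],\nu_u)\de\Hn.
\]
This includes nonconvex bulk densities and anisotropic, mixed-mode, or cohesive surface densities, with radial potentials if the densities are isotropic. The closest precedent we know is the theorem of Camar-Eddine and Seppecher \cite{CS}, which determines the closure of linear elasticity functionals. There the energies are quadratic and the medium is heterogeneous. Here the energies are arbitrary and the medium is homogeneous.

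The computation leading to the Cauchy relations assumes that affine displacements are optimal. Nonconvex double integrals, however, relax in terms of Young measures \cite{Ped}. The displacement may oscillate, with small amplitude, at scales far below the range of the interaction, and the local distribution of its values then acts as an internal variable. For example, a cubic term in the potential couples the strain linearly to the covariance of this distribution. It is classical that internal variables can break the Cauchy relations, as do the shifts of a multilattice \cite{BH} and thermal fluctuations \cite{SHH}. What we prove is that a homogeneous pair potential can create such variables by itself, and with any prescribed response.

There are two main difficulties. The first is to control all competitors. We construct radial short-range potentials which force the local distribution of the values of $u$ to be, up to an isometry, one of finitely many prescribed finite measures, which we call \emph{molecules}. To this end we combine an averaging over many scales with the argument of Motzkin and Straus \cite{MS} and with the fact that a generic configuration is determined by its unlabeled distances \cite{BK,GTT}. The second difficulty is that a bond measures a single number, from which the strain and the types of two molecules have to be read. We store the relevant information in a lacunary sequence of moments of the molecules, and we retrieve it by polynomial potentials. The outcome is Theorem~\ref{t:structure}, from which both results above follow.

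We stress that our perturbations change sign, are not monotone in $|t|$, and are obtained by compactness arguments. They are not meant as a numerical scheme. The profiles of Theorem~\ref{t:main} do not depend on $\Om$, whereas the potentials of Theorem~\ref{t:closure} do.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{s:notation} fixes the notation and states the two results we take from the literature. Section~\ref{s:structure} contains the construction of the potentials. Theorems~\ref{t:main} and~\ref{t:closure} are proved in Sections~\ref{s:main} and~\ref{s:closure}. A lemma on generic configurations is proved in the Appendix.

\medskip
\noindent{\bf Outlook.}
By Theorem~\ref{t:closure}, no integral representation theorem can hold for two-point energies without structural assumptions on the potentials. It would be interesting to find the weakest assumptions which restore the Cauchy relations. We also do not know whether Theorem~\ref{t:main} holds, for quadratic $W$, with a profile independent of $\eps$. Finally, the frame-indifferent case, in which the potential depends on $|u(y)-u(x)|$, is not treated here.

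\section{Definitions and notation}\label{s:notation}

Throughout the paper $n\ge2$, $B_r$ is the open ball of radius $r$ centered at the origin, and $\hat z:=z/|z|$. We denote by $\Rig$ the space of infinitesimal rigid motions. We have $t_{u+\ra}=t_u$ for $\ra\in\Rig$, and for $w$ of class $C^1$ near the segment $[x,x+z]$,
\begin{equation}\label{e:segment}
t_w(x,x+z)=|z|\int_0^1e(w)(x+sz)\hat z\cdot\hat z\de s.
\end{equation}
For $\Om$ bounded, $L^0(\Om;\R^n)$ is the separable metric space of measurable maps with the convergence in measure. We set
\[
d_\Om(u,v):=\int_\Om|u-v|\wedge1\de x,\qquad d^\Rig_\Om(u,v):=\inf_{\ra\in\Rig}d_\Om(u,v+\ra).
\]
We fix a continuous radial function $\omega\geq 0$ with integral one, positive in $B_1$ and zero outside, and we put $\omega_\rho(z):=\rho^{-n}\omega(z/\rho)$. For the space ${\rm GSBD}$ we refer to \cite{DM}.

The following is contained in \cite[Theorem~1.1]{ADKT} with $p=1$, applied to $\sqrt{c_2}\,u_\eps$. Note that the double integral \eqref{e:scheme} dominates the localized functional considered there.

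\begin{theorem}\label{t:ADKT}
Let $\Om$ be bounded and open, let $\psi_0$ be as in \eqref{e:psi0}, and assume that $\sup_\eps\F_\eps^{\psi_0}(u_\eps,\Om)<\infty$. Then the conclusion of Theorem~\ref{t:main}{\rm(i)} holds. If $u_\eps\to u$ in measure, then $u\in{\rm GSBD}(\Om)$ and
\[
\liminf_{\eps\to0}\F_\eps^{\psi_0}(u_\eps,\Om)\ge c_1c_2\int_\Om\varphi(e(u))\de x+c_1\beta_0\Hn(J_u).
\]
\end{theorem}

We also need the density result obtained by combining \cite[Theorem~1.1]{CC} with \cite[Theorem~3.1]{CT}.

\begin{theorem}\label{t:density}
Let $\Om$ be bounded, open, and Lipschitz, and let $u\in{\rm GSBD}(\Om)$ with $e(u)\in L^2$ and $\Hn(J_u)<\infty$. There are finite unions $\Sigma_j$ of closed $(n-1)$-simplices and maps $u_j\in W^{2,\infty}(\Om\setminus\Sigma_j;\R^n)$ such that $u_j\to u$ in measure, $e(u_j)\to e(u)$ in $L^2$, and $\limsup_j\Hn(\Sigma_j\cap\Om)\le\Hn(J_u)$.
\end{theorem}

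\section{Structure of two-point energies}\label{s:structure}

In this section $\Om$ is a bounded connected open set. We show that a potential can confine the displacement near a prescribed finite-dimensional family, and can assign prescribed energies to the members of that family.

\begin{definition}\label{d:model}
A \emph{model} consists of a nonempty compact set $K\subset\R^d$, a linear map $T\colon\R^n\to\R^d$, a bounded Lipschitz map $E\colon\R^d\to\Ms$, a continuous function $V\colon K\to[0,\infty)$, and, for each $\xi_0\in\R^d$, a map $w_{\xi_0}\in C^1(\R^n;\R^n)$ with
\[
e(w_{\xi_0})(x)=E(Tx+\xi_0).
\]
A pair $(R,\xi_0)\in\G\times\R^d$ is \emph{admissible} if $TRx+\xi_0\in K$ for all $x\in\Om$. For such a pair we set
\[
w_{R,\xi_0}(x):=R^Tw_{\xi_0}(Rx),\qquad \mathcal V(R,\xi_0):=\fint_\Om V(TRx+\xi_0)\de x.
\]
\end{definition}

\begin{theorem}\label{t:structure}
For every model and every $k\in\N$ there is a $\G$-invariant potential $f$, of range at most $1/k$, with the following properties.
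\begin{itemize}
\item[(i)] If $\E_f(u,\Om)\le k$, there is an admissible pair $(R,\xi_0)$ such that
\[
d_\Om^\Rig(u,w_{R,\xi_0})\le\frac1k,\qquad\mathcal V(R,\xi_0)\le\E_f(u,\Om)+\frac1k.
\]
\item[(ii)] For every $\xi_0\in\R^d$ there are measurable maps $u_j\colon\R^n\to\R^n$ with $|u_j-w_{\xi_0}|\le1/k$ such that, for every $x_0\in\R^n$ with $T(\Om+x_0)+\xi_0\subset K$,
\[
\limsup_{j\to\infty}\E_f(u_j,\Om+x_0)\le\fint_{\Om+x_0}V(Tx+\xi_0)\de x+\frac1k.
\]
\end{itemize}
\end{theorem}

\subsection{Preliminaries}

We begin with two rigidity estimates. The second is a nonlocal Korn inequality of a known type, cf.~\cite{MD}.

\begin{lemma}\label{l:korn}
{\rm(i)} For every $\rho>0$ there is $L\ge1$ with the following property. For every $\eta>0$ there is $\eta'>0$ such that, if the set
\[
\mathcal N:=\{(x,y)\in\Om\times\Om:\ |x-y|\le\rho/2,\ |t_u(x,y)|>2\}
\]
has measure at most $\eta'$, then $|\{|u-\ra|>L\}|\le\eta$ for some $\ra\in\Rig$.

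{\rm(ii)} For every connected Lipschitz open set $\Om'\Subset\Om$ there is $C>0$ such that, for small $\rho$ and every $u\in L^2(\Om;\R^n)$,
\[
\min_{\ra\in\Rig}\int_{\Om'}|u-\ra|^2\de x\le\frac{C}{\rho^2}\int_{\Om\times\Om}\omega_\rho(y-x)\,t_u(x,y)^2\de x\de y.
\]
\end{lemma}

\begin{proof}
Let $S$ be a bounded open set. Fix small balls $B^0,\dots,B^n\subset S$ around the vertices of a regular simplex, and let $x_i\in B^i$. If $\ell$ is the affine map interpolating $u$ at these points, the numbers $t_u(x_i,x_j)=t_\ell(x_i,x_j)$ control $e(\ell)$. Hence there is $\ra\in\Rig$ with $|(u-\ra)(x_l)|\le C\sum_{i<j}|t_u(x_i,x_j)|$ for all $l$. For $y\in S$ we have
\[
(u-\ra)(y)\cdot(y-x_i)=|y-x_i|\,t_u(x_i,y)+(u-\ra)(x_i)\cdot(y-x_i).
\]
We subtract the identity for $i=0$ from the others. Since the vectors $x_i-x_0$ form a basis, we obtain
\begin{equation}\label{e:simplex}
|(u-\ra)(y)|\le C\Big(\sum_{i<j}|t_u(x_i,x_j)|+\sum_i|t_u(x_i,y)|\Big),
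\end{equation}
with a constant which is invariant under translations and dilations of $S$.

To prove (i), cover $\Om$ by finitely many nonempty sets $S_l$, each the intersection of $\Om$ with an open ball of diameter $\rho/2$. If $\eta'$ is small, Chebyshev's inequality provides in each $S_l$ points $x_i$ such that no pair $(x_i,x_j)$ lies in $\mathcal N$ and $|\{y:(x_i,y)\in\mathcal N\}|\le C\eta'$. By \eqref{e:simplex}, $|u-\ra_l|\le C$ on $S_l$ outside a set of measure $C\eta'$. If $S_l\cap S_{l'}\neq\emptyset$ and $\eta'$ is small, then $|\ra_l-\ra_{l'}|\le2C$ on half of this intersection. Being affine, $\ra_l-\ra_{l'}$ is then bounded on $\Om$ by a constant depending only on the cover. As $\Om$ is connected, (i) follows.

To prove (ii), take $S=x+B_{\rho/4}$ with $x\in\Om'$. Squaring \eqref{e:simplex}, integrating in $y$, and averaging over the points $x_i$, we find $\ra\in\Rig$ with $\int_S|u-\ra|^2\le C\int_{S\times S}\omega_\rho t_u^2$. Let $u_\rho$ be the convolution of $u$ with a radial mollifier supported in $B_{\rho/8}$. This operation preserves affine maps, so that
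\[
\int_{x+B_{\rho/8}}|u-u_\rho|^2+\rho^2|e(u_\rho)|^2\le C\int_S|u-\ra|^2.
\]
We sum over a cover of $\Om'$ with bounded overlap and apply Korn's inequality to $u_\rho$ in $\Om'$.
\end{proof}

\begin{definition}\label{d:molecules}
Let $\sigma\in(0,1/4]$. A \emph{family of molecules} is a finite family $(S_\xi)_{\xi\in K'}$ of subsets of $B_\sigma$, each consisting of the same number $N\ge n+3$ of points, such that the coordinates of all these points are algebraically independent over $\mathbb Q$. We denote by $\mathsf D$ the set of the distances between distinct points of one and the same $S_\xi$. A \emph{label} is a pair $\alpha=(R,\xi)\in O(n)\times K'$, and $\nu_\alpha$ is the uniform probability measure on $R^TS_\xi$.
\end{definition}

The next lemma is a variant of the reconstruction theorems in \cite{BK,GTT}, in which distances may be repeated and may come from different configurations. Its proof is given in Appendix~\ref{a:clique}.

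\begin{lemma}\label{l:clique}
Let $S\subset\R^n$ be a finite set with at least $n+3$ points, all of whose mutual distances belong to $\mathsf D$. Then $S$ is congruent to a subset of some $S_\xi$.
\end{lemma}

Let $p\colon\R^n\times\R\to\R$ be continuous, let $v$ be a locally bounded measurable displacement, and let $\alpha$ be a measurable field of labels. Writing $z=y-x$, we define
\[
\Lc_p(v,\alpha,\Om):=\int_{\Om\times\Om}\iint p\big(z,t_v(x,y)+(b-a)\cdot\hat z\big)\de\nu_{\alpha(x)}(a)\de\nu_{\alpha(y)}(b)\de x\de y.
\]
This is the energy of a displacement which oscillates infinitely fast, near $x$, among the points of $v(x)+\operatorname{supp}\nu_{\alpha(x)}$.

\subsection{Proof of Theorem~\ref{t:structure}}

The theorem follows from two propositions. The first says that the labels can be treated as independent unknowns.

\begin{proposition}\label{p:reduction}
Fix a family of molecules and numbers $\rho,\ell,\Lambda,\delta>0$ with $\rho\Lambda\le1/2$. Let $p$ be continuous, $\G$-invariant, and zero for $|z|\ge\rho$. Then there is a $\G$-invariant potential $f$, of range at most $\rho$, with the following properties.
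\begin{itemize}
\item[(a)] If $\E_f(u,\Om)\le1/\delta$, there are a bounded measurable map $v$ and a measurable field of labels $\alpha$ such that
\[
d^\Rig_\Om(u,v)\le\sigma|\Om|+\delta,\qquad\Lc_p(v,\alpha,\Om)\le\E_f(u,\Om)+\delta.
\]
\item[(b)] Let $w\in C^1(\R^n;\R^n)$ with $|e(w)|\le\Lambda$, and let $\alpha$ be constant on each cube $\ell(i+[0,1)^n)$, $i\in\Z^n$. Then there are measurable maps $u_j$ with $|u_j-w|\le\sigma$ such that, for every $x_0\in\R^n$,
\[
\lim_{j\to\infty}\E_f(u_j,\Om+x_0)\le\Lc_p(w,\alpha,\Om+x_0)+\delta.
\]
\end{itemize}
\end{proposition}

The second says that a bond can read prescribed functions of the two labels.

\begin{proposition}\label{p:moments}
Let $K$ be compact and $\sigma>0$. Let $q_0\equiv1,q_1,\dots,q_J$ be functions on $K\times\R^n$ such that each $q_j(\xi,\cdot)$ is a homogeneous polynomial of a fixed degree $d_j$, with coefficients continuous in $\xi$. Then there are $D\ge4$, $C>0$, probability measures $(\mu_\xi)_{\xi\in K}$ on $B_\sigma$, and polynomials $H$ and $H_{ijs}$ of one variable and of degree at most $D$, where $0\le i,j\le J$ and $0\le s\le2$, with the following property. For $\xi,\xi'\in K$, $\vartheta,\vartheta'\in\Ss^{n-1}$, and $m\in\R$, write
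\[
\langle P\rangle:=\iint P(m+b\cdot\vartheta'-a\cdot\vartheta)\de\mu_\xi(a)\de\mu_{\xi'}(b).
\]
Then $\langle H\rangle=m^4$ and
\[
\Big|\langle H_{ijs}\rangle-m^s\big[q_i(\xi,\vartheta)q_j(\xi',\vartheta')+q_j(\xi,-\vartheta)q_i(\xi',-\vartheta')\big]\Big|\le C(|m|^3+|m|^D).
\]
\end{proposition}

We prove these propositions in Subsections~\ref{ss:reduction} and~\ref{ss:moments}, and first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{t:structure}]
Fix $\sigma\le\min\{1/4,1/k,1/(2k|\Om|)\}$. We construct potentials $f_\rho$ of range at most $\rho$ and show that they have the required properties for small $\rho$. Constants denoted by $C$ do not depend on $\rho$.

\smallskip\noindent\textbf{Step 1: the potentials.}
Given a displacement $v$ and labels $\alpha(x)=(R(x),\xi(x))$, we use for a pair $(x,y)$ the abbreviations
\[
z=y-x,\quad m=t_v(x,y),\quad\xi=\xi(x),\quad\xi'=\xi(y),\quad\vartheta=R(x)\hat z,\quad\vartheta'=R(y)\hat z.
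\]
Let $\chi_\G:=0$ if $\G=O(n)$ and $\chi_\G:=1$ otherwise. We define
\begin{align*}
\Pi(x,y)&:=\big(m-|z|E(\xi)\vartheta\cdot\vartheta\big)^2+|\vartheta'-\vartheta|^2+\big|\xi'-\xi-|z|T\vartheta\big|^2+\chi_\G\big(|z|^2-(\vartheta\cdot z)^2\big),\\
\Psi(x,y)&:=\rho^{-5/2}\,\Pi(x,y)+V(\xi)/|\Om|.
\end{align*}
All the terms are nonnegative. Expanding the squares, we can write
\[
\Psi(x,y)=\sum_{i,j,s}c^\rho_{ijs}(z)\,q_i(\xi,\vartheta)\,q_j(\xi',\vartheta')\,m^s.
\]
Here the functions $q_j$ are as in Proposition~\ref{p:moments} and do not depend on $\rho$. The coefficients $c^\rho_{ijs}$ are continuous, $\G$-invariant, and bounded by $C\rho^{-5/2}$ for $|z|\le1$. In particular they are even, and exchanging $x$ and $y$ gives
\[
\Psi(y,x)=\sum_{i,j,s}c^\rho_{ijs}(z)\,q_j(\xi,-\vartheta)\,q_i(\xi',-\vartheta')\,m^s.
\]
With the polynomials of Proposition~\ref{p:moments}, we set
\[
p_\rho(z,t):=\omega_\rho(z)\Big[\frac12\sum_{i,j,s}c^\rho_{ijs}(z)H_{ijs}(t)+\rho^{-7/2}H(t)+\rho^{-3}(|t|-1)_+^D\Big].
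\]

Let $K'\subset K$ be a finite $\rho^2$-net. Every probability measure on $B_\sigma$ is a weak limit, as $N\to\infty$, of uniform measures on $N$ points, and tuples with algebraically independent coordinates are dense. Hence we can choose a family of molecules $(S_\xi)_{\xi\in K'}$ whose moments up to order $D$ are so close to those of $\mu_\xi$ that the mean of the polynomial part of the bracket changes by at most $\rho(1+|m|^D)$. The mean of the whole bracket at $t=m+(b-a)\cdot\hat z$, with respect to $\nu_{\alpha(x)}\otimes\nu_{\alpha(y)}$, is then
\begin{equation}\label{e:mean}
\tfrac12\big(\Psi(x,y)+\Psi(y,x)\big)+\rho^{-7/2}m^4+\rho^{-3}Y+Z.
\end{equation}
Here $Y$ is the mean of $(|t|-1)_+^D$. Since $\sigma\le1/4$, we have $Y\ge(|m|-3/2)_+^D$, and $Y=0$ for $|m|\le1/2$. The error $Z$ satisfies
\[
|Z|\le C\rho^{-5/2}(|m|^3+|m|^D)+\rho\le C\rho^{-5/2}|m|^3+C\rho^{-5/2}(|m|-3/2)_+^D+\rho.
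\]
By Young's inequality, $C\rho^{-5/2}|m|^3\le\rho^{-7/2}m^4+C'\rho^{1/2}$. Thus, for small $\rho$,
\begin{equation}\label{e:lower}
\Lc_{p_\rho}(v,\alpha,\Om)\ge\int_{\Om\times\Om}\omega_\rho(y-x)\Psi(x,y)\de x\de y-C\rho^{1/2}.
\end{equation}
Let $f_\rho$ be given by Proposition~\ref{p:reduction} with $p=p_\rho$, $\ell=\rho^2$, $\Lambda=1+\sup|E|$, and $\delta=\rho$.

\smallskip\noindent\textbf{Step 2: proof of (ii).}
Take $v=w_{\xi_0}$ and $R\equiv I$. On each cube of side $\ell$, let $\xi(x)$ be a point of $K'$ nearest to the value of $Tx+\xi_0$ at the center of the cube. If $T(\Om+x_0)+\xi_0\subset K$, then $|\xi(x)-Tx-\xi_0|\le C\rho^2$ on $\Om+x_0$. By \eqref{e:segment}, for $x,y\in\Om+x_0$ with $|z|\le\rho$ we have $|m|\le C\rho$ and $\Pi\le C\rho^4$. Since $V\ge0$ is uniformly continuous, \eqref{e:mean} gives
\[
\Lc_{p_\rho}(w_{\xi_0},\alpha,\Om+x_0)\le\fint_{\Om+x_0}V(Tx+\xi_0)\de x+o(1)\qquad\text{as }\rho\to0,
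\]
uniformly in $\xi_0$ and $x_0$. By Proposition~\ref{p:reduction}(b), property (ii) holds for small $\rho$.

\smallskip\noindent\textbf{Step 3: proof of (i).}
Suppose that (i) fails for $f_\rho$ along a sequence $\rho\to0$, with counterexamples $u_\rho$. Let $v_\rho$ and $\alpha_\rho=(R_\rho,\xi_\rho)$ be given by Proposition~\ref{p:reduction}(a). By \eqref{e:lower},
\begin{equation}\label{e:small}
\frac1{\rho^2}\int_{\Om\times\Om}\omega_\rho\,\Pi\to0,\qquad\frac1{|\Om|}\int_{\Om\times\Om}\omega_\rho\,V(\xi_\rho(x))\le\E_{f_\rho}(u_\rho,\Om)+o(1).
\end{equation}
We use Lemma~\ref{l:korn}(ii) three times, on an exhaustion of $\Om$, and we pass to subsequences without relabeling.

The components of $\vartheta'-\vartheta$ are the longitudinal differences of the rows of $R_\rho$. These rows are bounded, so each of them converges in $L^2(\Om)$ to a rigid motion. The limit has unit length, hence it is constant. Thus $R_\rho\to R$ in $L^2$ for a constant $R\in O(n)$. If $\chi_\G=1$, the last term of $\Pi$ gives $(R\theta\cdot\theta)^2=1$ for all $\theta\in\Ss^{n-1}$, that is, $R=\pm I$. In both cases $R\in\G$.

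Next let $\zeta_\rho(x):=\xi_\rho(x)-TRx$. For $|z|\le\rho$,
\[
|\zeta_\rho(y)-\zeta_\rho(x)|\le\Pi(x,y)^{1/2}+C\rho|R_\rho(x)-R|.
\]
We apply the lemma to each component of $\zeta_\rho$ multiplied by the vector $e_1$. A rigid motion parallel to $e_1$ is constant, so $\zeta_\rho\to\xi_0$ in $L^2(\Om)$ for some $\xi_0\in\R^d$. Since $\xi_\rho$ takes values in $K$, the pair $(R,\xi_0)$ is admissible.

Finally, let $w:=w_{R,\xi_0}$, so that $e(w)(x)=R^TE(TRx+\xi_0)R$. By \eqref{e:segment}, for $|z|\le\rho$,
\[
|t_{v_\rho-w}(x,y)|\le\Pi(x,y)^{1/2}+C\rho\big(|\zeta_\rho(x)-\xi_0|+|R_\rho(x)-R|+\rho\big).
\]
Hence $d_\Om^\Rig(v_\rho,w)\to0$, and $d^\Rig_\Om(u_\rho,w)\le\sigma|\Om|+o(1)\le1/(2k)+o(1)$. The second relation in \eqref{e:small} gives $\mathcal V(R,\xi_0)\le\E_{f_\rho}(u_\rho,\Om)+o(1)$. So $u_\rho$ satisfies the conclusion of (i) for small $\rho$, which is a contradiction.
\end{proof}

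\subsubsection{Proof of Proposition~\ref{p:reduction}}\label{ss:reduction}

Let $L$ be given by Lemma~\ref{l:korn}(i). Let $g$ be obtained from $p$ by truncating the variable $t$ to $[-2L-2,2L+2]$. We look for $f$ in the form
\begin{equation}\label{e:f}
f(z,t)=g(z,t)+h(z,t)+M\,\tau_1(z)\,\tau_2(t).
\end{equation}
Here $\tau_1,\tau_2$ are continuous with values in $[0,1]$. The function $\tau_1$ is radial, equal to $1$ for $|z|\le\rho/2$ and to $0$ for $|z|\ge\rho$. The function $\tau_2$ is equal to $0$ for $|t|\le1$ and to $1$ for $|t|\ge2$. The radial potential $h$ depends on parameters $\lambda$, $r$, and $J$. We choose, in this order, $\lambda$ large, $r$ small, $J$ large, and $M$ large.

\smallskip\noindent\textbf{Step 1: a self-energy minimized by the molecules.}
Let $\mathscr P$ be the compact space of probability measures on $\overline B_L$, with the $1$-Wasserstein distance. Let $\mathscr M\subset\mathscr P$ be the compact set of those measures which are translates of some $\nu_\alpha$. Put $I_G(\nu):=\iint G(b-a)\de\nu(a)\de\nu(b)$. We claim that for every $\lambda\ge1$ there is a polynomial $G$ in $|a|^2$ such that
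\begin{equation}\label{e:G}
I_G\ge\lambda\dist(\cdot,\mathscr M)-\frac1\lambda\quad\text{on }\mathscr P,\qquad I_G\le\frac1\lambda\quad\text{on }\mathscr M.
\end{equation}

Let $G_1(a):=\dist(|a|,\mathsf D\cup\{0\})$. Let $G_0$ be a continuous radial function with $G_0(0)=1-1/N$ and $G_0(a)=-1/N$ for $|a|\in\mathsf D$. If $I_{G_1}(\nu)=0$, the mutual distances in the support of $\nu$ belong to $\mathsf D$. By Lemma~\ref{l:clique}, $\nu$ then consists of at most $N$ atoms. If their masses are $m_i$, we have
\[
I_{G_0}(\nu)=\sum_im_i^2-\frac1N\ge0.
\]
Equality holds only for $N$ equal masses, and then $\nu\in\mathscr M$, again by Lemma~\ref{l:clique}.

By compactness, there is $\Lambda_0$ with $\Lambda_0I_{G_0}\ge\lambda\dist(\cdot,\mathscr M)-1/(4\lambda)$ on $\{I_{G_1}=0\}$. By compactness again, there is $\Lambda_1$ with
\[
\Lambda_0I_{G_0}+\Lambda_1I_{G_1}\ge\lambda\dist(\cdot,\mathscr M)-\frac1{2\lambda}\qquad\text{on }\mathscr P.
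\]
The left-hand side vanishes on $\mathscr M$. We obtain \eqref{e:G} by approximating $\Lambda_0G_0+\Lambda_1G_1$ within $1/(2\lambda)$ on $\overline B_{2L}$ by a polynomial in $|a|^2$.

\smallskip\noindent\textbf{Step 2: the potential $h$.}
The mean of $(a\cdot\theta)^{2l}$ over $\theta\in\Ss^{n-1}$ is a positive multiple of $|a|^{2l}$. Hence there is a bounded Lipschitz function $\gamma$, equal to an even polynomial on $[-2L,2L]$, such that
\begin{equation}\label{e:radon}
\fint_{\Ss^{n-1}}\gamma(a\cdot\theta)\de\Hn(\theta)=G(a)\qquad\text{for }|a|\le2L.
\end{equation}
For $0<r\le\rho/\sqrt n$, $J\in\N$, and $r_j:=2^{-j}r$, we set
\[
\kappa(z):=\fint_{O(n)}\prod_{i=1}^n\big(1-|(Rz)_i|\big)_+\de R,\qquad\kappa_J(z):=\frac1J\sum_{j=1}^Jr_j^{-n}\kappa\Big(\frac z{r_j}\Big),
\]
and $h(z,t):=\kappa_J(z)\gamma(t)$. The kernel $\kappa_J$ is continuous and radial, has integral one, and vanishes outside $B_{\sqrt nr}$.

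Let $u$ be measurable with $|u|\le L$ in $\Om$. By \eqref{e:radon}, for $a,b\in\overline B_L$ we have a finite expansion
\[
\gamma((b-a)\cdot\theta)-G(b-a)=\sum_lY_l(\theta)\,P_l(a)\,P'_l(b),
\]
where $P_l,P_l'$ are monomials and each $Y_l$ is a polynomial with zero mean on the sphere. Let $K_l(z):=\kappa(z)Y_l(\hat z)$. Plancherel's theorem, applied to $P_l(u)\mathbf 1_\Om$ and $P'_l(u)\mathbf 1_\Om$, gives
\[
\Big|\E_h(u,\Om)-\int_{\Om\times\Om}\kappa_J(y-x)\,G(u(y)-u(x))\Big|\le C\sum_l\sup_{\zeta\in\R^n}\frac1J\sum_{j=1}^J|\widehat{K_l}(r_j\zeta)|,
\]
with $C$ independent of $u$, $r$, and $J$. Each $\widehat{K_l}$ is continuous and vanishes at the origin and at infinity. It therefore exceeds a given positive number only inside an annulus, which contains a bounded number of the points $r_j\zeta$. So the right-hand side tends to zero as $J\to\infty$.

Now let $\mathcal Q$ be a random partition of $\R^n$ into cubes of side $r_j$, where $j\in\{1,\dots,J\}$, the orientation, and the shift of the grid are uniform and independent. Given $j$, two points $x,y$ lie in the same cube with probability $\kappa((y-x)/r_j)$. Therefore
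\[
\int_{\Om\times\Om}\kappa_J(y-x)\,G(u(y)-u(x))=\mathbb E\sum_{Q\in\mathcal Q}\frac1{|Q|}\int_{(Q\cap\Om)^2}G(u(y)-u(x)).
\]
A cube $Q\subset\Om$ contributes $|Q|I_G(\nu_Q)$, where $\nu_Q\in\mathscr P$ is the distribution of $u$ on $Q$. The other cubes contribute, in absolute value, at most $|\Om^r|\max_{\overline B_{2L}}|G|$. Here $\Om^r:=\{x\in\Om:\dist(x,\partial\Om)\le\sqrt nr\}$, and $|\Om^r|\to0$ as $r\to0$. By \eqref{e:G}, for $\lambda$ large, $r$ small, and $J$ large,
\begin{equation}\label{e:h}
\E_h(u,\Om)\ge\lambda\,\mathbb E\sum_{Q\in\mathcal Q,\,Q\subset\Om}|Q|\dist(\nu_Q,\mathscr M)-\frac\delta4\qquad\text{whenever }|u|\le L.
\end{equation}

\smallskip\noindent\textbf{Step 3: proof of (a).}
Let $\E_f(u,\Om)\le1/\delta$. By \eqref{e:f}, the set $\mathcal N$ of Lemma~\ref{l:korn}(i) has measure at most $(1/\delta+\|g+h\|_\infty|\Om|^2)/M$. So there is $\ra\in\Rig$ such that $|\{|u-\ra|>L\}|$ is as small as we wish, provided $M$ is large. Let $\tilde u$ be equal to $0$ on this set and to $u-\ra$ elsewhere. As $g+h$ is bounded, for large $M$ we have
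\begin{equation}\label{e:trunc}
d_\Om(u-\ra,\tilde u)\le\frac\delta2,\qquad\E_g(\tilde u,\Om)+\E_h(\tilde u,\Om)\le\E_f(u,\Om)+\frac\delta4.
\end{equation}
Let $\nu_Q$ now refer to $\tilde u$. By \eqref{e:h} and \eqref{e:trunc}, there is a partition $\mathcal Q$ with
\begin{equation}\label{e:grid}
\sum_{Q\in\mathcal Q,\,Q\subset\Om}|Q|\dist(\nu_Q,\mathscr M)\le\frac{1/\delta+\delta+\|g\|_\infty|\Om|^2}{\lambda}.
\end{equation}
For each $Q\subset\Om$ choose a point of $\mathscr M$ nearest to $\nu_Q$. It is the translate of some $\nu_{\alpha_Q}$ by a vector $v_Q$ with $|v_Q|\le L+\sigma$. Set $(v,\alpha):=(v_Q,\alpha_Q)$ on $Q$. On the rest of $\Om$, which is contained in $\Om^r$, let $v:=0$ and let $\alpha$ be any constant label.

We have $\fint_Q|\tilde u-v_Q|\le\sigma+\dist(\nu_Q,\mathscr M)$. Hence $d_\Om(\tilde u,v)\le\sigma|\Om|+\delta/2$ for $\lambda$ large and $r$ small, which gives the first inequality in (a).

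The function $(x,y,a,b)\mapsto g(z,(b-a)\cdot\hat z)$ does not depend on $\lambda,r,J,M$. It is bounded, and it is uniformly continuous on bounded sets outside any neighborhood of $\{x=y\}$. If it is replaced by a Lipschitz function, the difference between $\E_g(\tilde u,\Om)$ and $\Lc_g(v,\alpha,\Om)$ is at most a constant times the sum of $r$, $|\Om^r|$, and the left-hand side of \eqref{e:grid}. By approximation, for $\lambda$ large and $r$ small,
\[
|\E_g(\tilde u,\Om)-\Lc_g(v,\alpha,\Om)|\le\delta/2.
\]
The bound on $v$ gives $\Lc_g(v,\alpha,\Om)=\Lc_p(v,\alpha,\Om)$, and \eqref{e:h} gives $\E_h(\tilde u,\Om)\ge-\delta/4$. The second inequality in (a) now follows from \eqref{e:trunc}.

\smallskip\noindent\textbf{Step 4: proof of (b).}
Enumerate the atoms of $\nu_{\alpha(x)}$ as $a_1(x),\dots,a_N(x)$, with $a_i$ constant on each cube of side $\ell$. Define
\[
u_j(x):=w(x)+a_i(x)\qquad\text{if the fractional part of }jx_1\text{ lies in }\Big[\frac{i-1}N,\frac iN\Big).
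\]
By the Riemann--Lebesgue lemma, $\E_f(u_j,\Om+x_0)\to\Lc_f(w,\alpha,\Om+x_0)$ for every $x_0$. For $|z|\le\rho$, the second argument of $f$ is bounded by $\rho\Lambda+2\sigma\le1$. So the last term in \eqref{e:f} vanishes and $\Lc_f=\Lc_p+\Lc_h$.

Suppose that $x\in\Om+x_0$ has distance larger than $\sqrt nr$ from $\partial\Om+x_0$ and from the faces of the cubes. By \eqref{e:segment}, \eqref{e:radon}, and \eqref{e:G}, the integral over $y$ in $\Lc_h$ is at most
\[
I_G(\nu_{\alpha(x)})+\sqrt n\,r\Lambda\,{\rm Lip}(\gamma)\le\frac1\lambda+\sqrt n\,r\Lambda\,{\rm Lip}(\gamma).
\]
At the other points $x$ it is at most $\|\gamma\|_\infty$, and the measure of the set of these points tends to zero with $r$, uniformly in $x_0$. Hence $\Lc_h(w,\alpha,\Om+x_0)\le\delta$ for $\lambda$ large and $r$ small, uniformly in $w$, $\alpha$, $x_0$, and $J$. \qed

\subsubsection{Proof of Proposition~\ref{p:moments}}\label{ss:moments}

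We may assume $J\ge1$. Set $k_0:=0$ and choose integers $k_j\ge d_j$ such that $k_j-d_j$ is even, $k_1\ge5$, and $k_{j+1}\ge2k_j+3$. The sums $k_i+k_j$ with $i\le j$ then differ pairwise by at least $3$. Let $D:=2k_J+2$.

Let $\mu$ be the uniform probability measure on $B_\sigma$, and let $M_0(\lambda):=\int e^{\lambda a_1}\de\mu(a)$. This is an even power series with $M_0(0)=1$. We claim that for small $\eta>0$ there are probability measures $\mu_\xi$ on $B_\sigma$ such that, up to terms of degree larger than $D$ in $\zeta\in\R^n$,
\begin{equation}\label{e:laplace}
\int e^{a\cdot\zeta}\de\mu_\xi(a)=M_0(|\zeta|)\Big(1+\eta\sum_{j=1}^J|\zeta|^{k_j-d_j}q_j(\xi,\zeta)\Big).
\end{equation}
The right-hand side is a power series in $\zeta$, so \eqref{e:laplace} prescribes the moments of $\mu_\xi$ up to order $D$. They differ from those of $\mu$ by $\eta$ times quantities which are bounded on $K$, and the moment of order zero is $1$. The Gram matrix of the monomials in $L^2(\mu)$ is invertible. Hence these moments are attained by $\mu_\xi=(1+\eta\pi_\xi)\mu$, where $\pi_\xi$ is a polynomial of degree at most $D$, independent of $\eta$ and bounded on $B_\sigma$ uniformly in $\xi$. For small $\eta$ this measure is nonnegative, and the claim follows.

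Define polynomials $P_l$ of degree $l$ by the formal identity $\sum_lP_l(t)\lambda^l=e^{\lambda t}M_0(\lambda)^{-2}$. Put $\eta_0:=1$ and $\eta_j:=\eta$ for $j\ge1$. Using \eqref{e:laplace} with $\zeta=-\lambda\vartheta$ and with $\zeta=\lambda\vartheta'$, we find, modulo $\lambda^{D+1}$,
\[
\sum_l\langle P_l\rangle\lambda^l=e^{\lambda m}\sum_{i,j=0}^J\eta_i\eta_j(-1)^{k_i}\lambda^{k_i+k_j}q_i(\xi,\vartheta)\,q_j(\xi',\vartheta').
\]
Since $k_1\ge5$, the coefficient of $\lambda^4$ is $m^4/24$, and we take $H:=24P_4$.

Consider the coefficient of $\lambda^{k_i+k_j+s}$ with $s\le2$. The ordered pairs $(i,j)$ and $(j,i)$ contribute with the factor $m^s/s!$. Every other pair either does not contribute, or contributes with a power of $m$ between $3$ and $D$. Since $q_j(\xi,-\vartheta)=(-1)^{k_j}q_j(\xi,\vartheta)$, the polynomials
\[
H_{ijs}:=\frac{(-1)^{k_i}\,s!\,(1+\delta_{ij})}{\eta_i\eta_j}\,P_{k_i+k_j+s}
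\]
satisfy the required estimate. \qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We first define the profiles, and then prove compactness and the two $\Gamma$-convergence inequalities.

\subsection{Preliminary results}

Let $c_1:=\beta/\beta_0$. Choose $c_2>0$ so small that $W_0:=W-c_1c_2\varphi$ is convex and $W_0\ge(2C)^{-1}|\cdot|^2$. Let $\G:=O(n)$ if $W$ is isotropic, and $\G:=\{\pm I\}$ otherwise. In both cases $W_0(R^TAR)=W_0(A)$ for $R\in\G$.

For $k\in\N$ we apply Theorem~\ref{t:structure} on the ball $B_k$ to the following model. We take $\R^d=\Ms$, $K=\{|A|\le k\}$, $T=0$, and $V=W_0$. The map $E$ is the orthogonal projection onto $K$, and $w_{\xi_0}(X)=E(\xi_0)X$. We obtain $\G$-invariant potentials $f_k$, of range at most $1$, such that:
\begin{itemize}
\item[(P1)] if $\E_{f_k}(U,B_k)\le k$, there is $A\in\Ms$ with $d^\Rig_{B_k}(U,AX)\le1/k$ and $W_0(A)\le\E_{f_k}(U,B_k)+1/k$;
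\item[(P2)] if $|A|\le k$ and $O\subset\R^n$ is bounded and measurable, there is a measurable map $U$ with $|U(X)-AX|\le1/k$ on $\R^n$ and
\[
\int_O\E_{f_k}(U,B_k+X_0)\de X_0\le|O|\big(W_0(A)+2/k\big).
\]
\end{itemize}
Property (P2) follows from Theorem~\ref{t:structure}(ii) and Fatou's lemma, the energies being bounded.

Let $N_k:=k(1+\|f_k\|_\infty)(1+|B_k|)^2$. Choose $k=k(\eps)\to\infty$ so slowly that, for small $\eps$,
\begin{equation}\label{e:slow}
N_k\le\min\{\Lambda_\eps,|\log\eps|\}.
\end{equation}
For these $\eps$ we define
\[
\psi_\eps(z,t):=\psi_0(z,t)+\eps\,|B_k\cap(B_k+z)|\,f_k\Big(z,\frac t{\sqrt\eps}\Big),
\]
and for the others we set $\psi_\eps:=\psi_0$. These profiles do not depend on $\Om$, they coincide with $\psi_0$ for $|z|\geq1$, and $|\psi_\eps-\psi_0|\le\eps\Lambda_\eps$. They are radial if $\G=O(n)$.

Put $U_{\eps,x}(X):=\eps^{-1}u(x+\eps X)$. By Fubini's theorem, $\F_\eps^{\psi_\eps}=\F_\eps^{\psi_0}+\mathcal G_\eps$ for small $\eps$, where
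\begin{equation}\label{e:cells}
\mathcal G_\eps(u,\Om):=\int_{\R^n}\mathcal C_\eps(u,x)\de x,\qquad\mathcal C_\eps(u,x):=\E_{f_k}\Big(U_{\eps,x},B_k\cap\frac{\Om-x}\eps\Big).
\end{equation}
Note that $|\mathcal C_\eps|\le N_k/k$.

We also rewrite the unperturbed energy. Let
\[
\Theta_\eps(s):=\frac1\eps\arctan(\eps c_2s^2),\qquad s^u_\eps(x,z):=\frac{(u(x+\eps z)-u(x))\cdot z}{\eps},
\]
with $s^u_\eps:=0$ unless $x$ and $x+\eps z$ belong to $\Om$. For an open set $O\subset\Om$ we have
\[
\F_\eps^{\psi_0}(u,O)=c_1\int_{\R^n}\int_{O\cap(O-\eps z)}\Theta_\eps(s^u_\eps)\de x\;e^{-|z|^2}\de z.
\]
A direct computation gives $\Theta_\eps''\le2c_2$, and hence
\begin{equation}\label{e:taylor}
\Theta_\eps(s+q)\le\Theta_\eps(s)+q\,\Theta'_\eps(s)+c_2q^2.
\end{equation}
It also gives $|\Theta_\eps'|^2\le4c_2\Theta_\eps$, and $\Theta_\eps'(s)\to2c_2s$ locally uniformly as $\eps\to0$.

\subsection{Proof of Theorem~\ref{t:main}}\mbox{}

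\smallskip\noindent\textbf{Step 1: compactness.}
Let $\sup_\eps\F_\eps^{\psi_\eps}(u_\eps,\Om)<\infty$, and put $\Om_\eps:=\{x\in\Om:\dist(x,\partial\Om)>k\eps\}$. The points within distance $k\eps$ of $\partial\Om$ contribute at most $C\eps N_k$ to \eqref{e:cells} in absolute value, and this tends to zero by \eqref{e:slow}.

Let $O_\eps:=\{x\in\Om_\eps:\mathcal C_\eps(u_\eps,x)\le k\}$, and let $U_{\eps,x}$ refer to $u_\eps$. By (P1), for $x\in O_\eps$ there is $A_\eps(x)\in\Ms$ such that
\begin{equation}\label{e:Aeps}
d^\Rig_{B_k}(U_{\eps,x},A_\eps(x)X)<\frac2k,\qquad W_0(A_\eps(x))<\mathcal C_\eps(u_\eps,x)+\frac2k.
\end{equation}
Taking the first suitable element of a countable dense set, we may assume that $A_\eps$ is measurable. We set $A_\eps:=0$ outside $O_\eps$. Then
\begin{equation}\label{e:Glower}
\mathcal G_\eps(u_\eps,\Om)\ge\int_{O_\eps}W_0(A_\eps)\de x+k|\Om_\eps\setminus O_\eps|-o(1).
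\end{equation}
Since $\F_\eps^{\psi_0}\ge0$, we deduce that $\F^{\psi_0}_\eps(u_\eps,\Om)$ is bounded, that $A_\eps$ is bounded in $L^2(\Om)$, and that $|\Om\setminus O_\eps|\to0$. Assertion (i) follows from Theorem~\ref{t:ADKT}.

\smallskip\noindent\textbf{Step 2: identification of the strain.}
Assume in addition that $u_\eps\to u$ in measure. By Theorem~\ref{t:ADKT}, $u\in{\rm GSBD}(\Om)$ and $e(u)\in L^2$. Along a subsequence, $A_\eps\rightharpoonup\bar A$ in $L^2(\Om)$. We claim that $\bar A=e(u)$.

Write $s_\eps:=s_\eps^{u_\eps}$ and fix a ball $O\Subset\Om$. By \eqref{e:Aeps}, for $x\in O_\eps$ and $|z|<k-1$,
\[
\int_{B_1}\big|s_\eps(x+\eps X,z)-A_\eps(x)z\cdot z\big|\wedge1\de X\le\frac{4(1+|z|)}k.
\]
Endow $O\times B_1\times\R^n$ with the finite measure $e^{-|z|^2}\de x\de X\de z$. Since $A_\eps$ is bounded in $L^2$ and $|\Om\setminus O_\eps|\to0$, the functions
\[
\Theta_\eps'\big(s_\eps(x+\eps X,z)\big)-2c_2A_\eps(x)z\cdot z
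\]
tend to zero in measure. They are bounded in $L^2$, because $|\Theta'_\eps|^2\le4c_2\Theta_\eps$, so they tend to zero weakly in $L^2$. Let $P\in\Ms$, and let $\varphi(\cdot,\cdot)$ be the bilinear form associated with $\varphi$. We test with $Pz\cdot z$ and translate by $\eps X$, which changes the domain of integration by a set of vanishing measure. This gives
\[
\int_{\R^n}\int_{O\cap(O-\eps z)}\Theta_\eps'(s_\eps)\,Pz\cdot z\de x\;e^{-|z|^2}\de z\to2c_2\int_O\varphi(\bar A,P)\de x.
\]

For $\tau\in\R$ we apply Theorem~\ref{t:ADKT} in $O$ to the maps $u_\eps-\tau Px$, and we estimate their energy by \eqref{e:taylor} with $q=-\tau Pz\cdot z$. We obtain
\[
\int_O\varphi(e(u)-\tau P)\de x\le C-2\tau\int_O\varphi(\bar A,P)\de x+\tau^2\varphi(P)|O|,
\]
with $C$ independent of $\tau$. The quadratic terms in $\tau$ cancel, so that
\[
2\tau\int_O\varphi(\bar A-e(u),P)\de x\le C\qquad\text{for all }\tau\in\R.
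\]
Hence the integral vanishes. As $O$ and $P$ are arbitrary and $\varphi$ is positive definite, the claim follows.

\smallskip\noindent\textbf{Step 3: the liminf inequality.}
Let $u_\eps\to u$ in measure. We may assume that the energies converge to a finite limit. By \eqref{e:Glower}, Step~2, and the convexity of $W_0$,
\[
\liminf_{\eps\to0}\mathcal G_\eps(u_\eps,\Om)\ge\int_\Om W_0(e(u))\de x.
\]
Adding the inequality of Theorem~\ref{t:ADKT}, we get $\liminf_\eps\F_\eps^{\psi_\eps}(u_\eps,\Om)\ge\F(u,\Om)$.

\smallskip\noindent\textbf{Step 4: the limsup inequality.}
Let $u\in W^{2,\infty}(\Om\setminus\Sigma;\R^n)$, where $\Sigma$ is a finite union of closed $(n-1)$-simplices. By Theorem~\ref{t:density} and the lower semicontinuity of the $\Gamma$-limsup, it suffices to find $u_\eps\to u$ with
\begin{equation}\label{e:limsup}
\limsup_{\eps\to0}\F_\eps^{\psi_\eps}(u_\eps,\Om)\le\int_\Om W(e(u))\de x+\beta\Hn(\Sigma\cap\Om).
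\end{equation}

We first estimate $\F^{\psi_0}_\eps(u,\Om)$. For fixed $z$, we divide the points $x\in\Om\cap(\Om-\eps z)$ into three classes, according to the position of the segment $[x,x+\eps z]$.
\begin{itemize}
\item If it lies in $\Om\setminus\Sigma$, we use $\Theta_\eps(s)\le c_2s^2$ and \eqref{e:segment}.
\item The points for which it meets $\Sigma\cap\Om$ have measure at most $\eps\int_{\Sigma\cap\Om}|z\cdot\nu|\de\Hn$.
\item The points for which it meets $\partial\Om$ have measure at most $\eps\int_{\Gamma_\eps}|z\cdot\nu|\de\Hn$. Here $\Gamma_\eps$ is the set of $y\in\partial\Om$ such that both $[y-\eps z,y]$ and $[y,y+\eps z]$ meet $\Om$. A point at which $\partial\Om$ is differentiable and $z\cdot\nu\ne0$ does not lie in $\Gamma_\eps$ for small $\eps$, so this measure is $o(\eps)$.
\end{itemize}
In the last two cases we use $\Theta_\eps\le\pi/(2\eps)$. Since $\frac\pi2\int|z\cdot\nu|e^{-|z|^2}\de z=\beta_0$, dominated convergence yields
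\begin{equation}\label{e:upper0}
\limsup_{\eps\to0}\F_\eps^{\psi_0}(u,\Om)\le c_1c_2\int_\Om\varphi(e(u))\de x+\beta\Hn(\Sigma\cap\Om).
\end{equation}

Now consider a grid of cubes of side $\eps^{3/4}$. For each cube $Q$ whose closure lies in $\Om\setminus\Sigma$, let $\ell_Q$ be the first order Taylor polynomial of $u$ at the center of $Q$. Put $A_Q:=e(\ell_Q)$ and $Q':=\{x:x+B_{k\eps}\subset Q\}$. For small $\eps$ we have $|A_Q|\le k$. Let $U_Q$ be given by (P2) for $A=A_Q$ and $O=Q'/\eps$. We define
\[
u_\eps(x):=\ell_Q(x)-A_Qx+\eps\,U_Q(x/\eps)\qquad\text{for }x\in Q,
\]
and $u_\eps:=u$ outside these cubes. Then $|u_\eps-u|\le C\eps^{3/2}+\eps/k=o(\eps)$, and hence $|s_\eps^{u_\eps}-s_\eps^u|\le o(1)|z|$. By \eqref{e:taylor} and the Cauchy--Schwarz inequality, \eqref{e:upper0} remains true with $u_\eps$ in place of $u$ on the left-hand side.

Since $\ell_Q-A_Qx$ is a rigid motion, (P2) gives
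\[
\int_{Q'}\mathcal C_\eps(u_\eps,x)\de x\le|Q|\big(W_0(A_Q)+2/k\big).
\]
The points $x$ which lie in no $Q'$ and at which $\mathcal C_\eps(u_\eps,x)\ne0$ form a set of measure at most $Ck\eps^{1/4}$. Their contribution to \eqref{e:cells} is at most $CN_k\eps^{1/4}$, which tends to zero by \eqref{e:slow}. Therefore $\limsup_\eps\mathcal G_\eps(u_\eps,\Om)\le\int_\Om W_0(e(u))\de x$, and \eqref{e:limsup} follows. \qed

\section{The $\Gamma$-closure of two-point energies}\label{s:closure}

We now use Theorem~\ref{t:structure} with $T\ne0$, so that the label of a molecule also records its position in the body.

\begin{proof}[Proof of Theorem~\ref{t:closure}]
The maps $u\mapsto\Phi^*u+\ra$ are isometries of $(L^0(\Om;\R^n),d_\Om)$, and they leave $\E_f(\cdot,\Om)$ unchanged if $f$ is $\G$-invariant. Since $\Gamma$-limits are lower semicontinuous, (a) implies (b).

Assume (b). If $F\equiv\infty$, it suffices to take $f_k(z,t):=k\,\omega_{1/k}(z)$. Otherwise, by separability, there are maps $v_i$, $i\in\N$, such that the points $(v_i,F(v_i))$ are dense in
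\[
\{(u,F(u)):F(u)<\infty\}\subset L^0(\Om;\R^n)\times\R.
\]
Fix $k\in\N$. For $i\le k$ choose $v_i^k\in C_c^\infty(\R^n;\R^n)$ with $d_\Om(v_i^k,v_i)\le1/k$, and $\zeta_i\in C_c^\infty(\R)$ with $\zeta_i(j)=\delta_{ij}$ for $j\in\N$. We consider the model in $\R^d=\R\times\R^n$ given by
\[
K:=\{1,\dots,k\}\times\overline\Om,\qquad Tx:=(0,x),\qquad V(i,y):=F(v_i),
\]
\[
E(s,y):=\sum_{i=1}^k\zeta_i(s)\,e(v_i^k)(y),\qquad w_{(s,y)}(x):=\sum_{i=1}^k\zeta_i(s)\,v_i^k(x+y).
\]
Let $f_k$ be the potential provided by Theorem~\ref{t:structure}.

Let $(R,(i,y))$ be admissible. Then $\Phi(x):=Rx+y$ maps $\overline\Om$ into itself. A compact metric space is not isometric to a proper subset of itself, so $\Phi(\overline\Om)=\overline\Om$. As $\Om$ is the interior of its closure, $\Phi$ is a $\G$-symmetry of $\Om$. Moreover, $w_{R,(i,y)}=\Phi^*v_i^k$ and $\mathcal V(R,(i,y))=F(v_i)$.

Suppose now that $\sup_k\E_{f_k}(u_k,\Om)<\infty$. By Theorem~\ref{t:structure}(i), for large $k$ there is a map $\tilde u_k$ of the form $\Phi^*v_i+\ra$ such that
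\[
d_\Om(u_k,\tilde u_k)\le\frac3k,\qquad F(\tilde u_k)=F(v_i)\le\E_{f_k}(u_k,\Om)+\frac1k.
\]
This is the last assertion of the theorem. The same argument applies along subsequences, and together with the lower semicontinuity of $F$ it gives the liminf inequality.

For fixed $i$ and $k\ge i$, we apply Theorem~\ref{t:structure}(ii) with $\xi_0=(i,0)$ and $x_0=0$. We find $u_k$ with $|u_k-v_i^k|\le1/k$ and $\E_{f_k}(u_k,\Om)\le F(v_i)+2/k$. Thus the $\Gamma$-limsup at $v_i$ is at most $F(v_i)$. By the choice of the maps $v_i$ and the lower semicontinuity of the $\Gamma$-limsup, it is at most $F$ everywhere.
\end{proof}

\appendix
\section{}\label{a:clique}

\begin{proof}[Proof of Lemma~\ref{l:clique}]
We call \emph{edge} a pair of distinct points of the same $S_\xi$. By algebraic independence, distinct edges have distinct lengths. So each pair $\{s,s'\}\subset S$ determines a unique edge $\iota\{s,s'\}$ of length $|s-s'|$.

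We say that a set of edges is \emph{dependent} if their squared lengths are algebraically dependent over $\mathbb Q$. In a minimal dependent set every vertex has degree at least $n+1$. Indeed, suppose that $a$ is joined exactly to $b_1,\dots,b_q$, with $1\le q\le n$. The vectors $a-b_l$ are linearly independent. By the Jacobian criterion, the numbers $|a-b_l|^2$ are algebraically independent over the field generated by the coordinates of all the other points. Removing these $q$ edges would therefore leave a dependent set, against minimality. It follows that a dependent set has at least $\binom{n+2}2$ edges, with equality only for a complete graph on $n+2$ vertices.

Let $X\subset S$ have $n+2$ points. The Cayley--Menger determinant of their squared distances vanishes. In this determinant we replace each $|s-s'|^2$ by an indeterminate attached to the edge $\iota\{s,s'\}$. The resulting polynomial has integer coefficients. It is not zero, because setting all the indeterminates equal to $1$ gives the determinant of a regular $(n+1)$-simplex. Hence the edges $\iota\{s,s'\}$ with $s,s'\in X$ form a dependent set. So they are distinct, and they form a complete graph on a set $X'$ of $n+2$ vertices. Since $n+2\ge4$, any two pairs in $S$ lie in a common $X$, and $\iota$ is injective.

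Let $Y\subset S$ have $n+3$ points, and put $X_s:=Y\setminus\{s\}$ for $s\in Y$. By injectivity, for $s\neq s'$ the complete graphs on $X_s'$ and $X'_{s'}$ share exactly $\binom{n+1}2$ edges, and hence exactly $n+1$ vertices. A family of $(n+2)$-sets, any two of which share $n+1$ elements, either has $n+1$ elements in common or lies in a set of $n+3$ elements. The first case is impossible, as no pair belongs to all the sets $X_s$. Thus there is a bijection $\Phi_Y$ from $Y$ onto a set $Y'$ such that $X_s'=Y'\setminus\{\Phi_Y(s)\}$. The pair $\{s,s'\}$ lies in $X_{s''}$ exactly when $s''\notin\{s,s'\}$. Therefore
\[
\iota\{s,s'\}=\{\Phi_Y(s),\Phi_Y(s')\}.
\]

In particular, $\Phi_Y(s)$ is the common vertex of $\iota\{s,s'\}$ and $\iota\{s,s''\}$ for any two other points $s',s''\in Y$. So it does not change when one element of $Y\setminus\{s\}$ is replaced, and hence it does not depend on $Y$. We obtain a distance preserving map from $S$ into a single $S_\xi$, and such a map extends to an isometry of $\R^n$.
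\end{proof}

\end{document}
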